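\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\rp{\mathbf{RP}}
\def\CC{\mathcal{C}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\BHomeo}{BHomeo}

\begin{document}

\title[Infinite generation after stabilization]{Infinitely generated homology of moduli spaces of 4--manifolds survives stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that connected sum with $S^2\times S^2$ can have infinitely generated image in the homology of the moduli space of a simply-connected 4--manifold, in every degree at least two. This answers a question from the K3 problem list. In degree at least four, the image can remain infinitely generated after a second stabilization. The proof rests on a gluing formula for the Seiberg--Witten invariants of families whose monodromy conjugates the spin$^c$ structure.
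\end{abstract}
\maketitle

\section{Introduction}

For a compact manifold of even dimension at least six with finite fundamental group, the classifying space of the diffeomorphism group has finitely generated homology in each degree~\cite{BKK}. Konno~\cite{Ko} showed that this fails in dimension four, in every positive degree. The stable homology of a simply-connected $4$--manifold, obtained in the limit of repeated connected sums with $S=S^2\times S^2$, nevertheless has the same homotopy-theoretic description as in high dimensions~\cite{GRW}. Moreover, Konno's classes come from exotic smooth structures which are undone by a single stabilization. One might therefore expect one stabilization to restore finiteness, and the K3 problem list~\cite[Chapter 4]{K3} asks whether it does: if $W$ is a compact smooth $4$--manifold with non-empty boundary and finite fundamental group, is the image of
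$$
s_*\colon H_k(\BDiff_\partial(W);\Z)\to H_k(\BDiff_\partial(W\# S);\Z)
$$
finitely generated? Here $\Diff_\partial$ denotes the diffeomorphisms which are the identity near the boundary, and $s$ extends them by the identity.

We will show that the answer is no for every $k\ge2$, even when $W$ is simply connected with boundary $S^3$. Write $X^\circ$ for the complement of an open ball in a closed manifold $X$, write $E(n)$ for the simply-connected elliptic surface of Euler characteristic $12n$ without multiple fibers, and let $(\Z/2)^\infty$ be a countably infinite direct sum.

\begin{ther}\label{one}
Let $n\ge2$ and $k\ge 2$, and let $X=E(n)\#(k-1)S$. Then $H_k(\BDiff_\partial(X^\circ);\Z)$ has a subgroup isomorphic to $(\Z/2)^\infty$ which $s_*$ carries isomorphically onto a direct summand of $H_k(\BDiff_\partial(X^\circ\#S);\Z)$. The subgroup may be chosen to map to zero in $H_k(\BHomeo_\partial(X^\circ);\Z)$.
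\end{ther}

A second stabilization need not restore finiteness either.

\begin{ther}\label{two}
Let $n\ge3$ be odd, let $k\ge4$, and let $X=E(n)\#(k-2)S$. Then the image of
$$
s_*^2\colon H_k(\BDiff_\partial(X^\circ);\Z)\to H_k(\BDiff_\partial(X^\circ\#2S);\Z)
$$
is not finitely generated. With coefficients in $\Z/2$ the same holds for $k\ge3$.
\end{ther}

When $n=k=2$, the proof of Theorem~\ref{one} gives infinitely many smooth bundles over the torus, with fiber $K3\#S$, which are topologically isomorphic and stay smoothly distinct after a fiberwise sum with $S$. The survival of an individual exotic class was known: Lin~\cite{Li} proved that the Dehn twist on $K3\#K3$ is still exotic after one stabilization. His invariant belongs to the spin structure, whereas we need infinitely many spin$^c$ structures.

We detect our classes by the half-total Seiberg--Witten class of Konno and Lin~\cite{KL}, as refined in~\cite{Ko}. It counts solutions modulo charge conjugation, and in degree $k$ it is known to vanish after $k+1$ stabilizations~\cite{KL}. The usual reason that an $S$ summand kills a Seiberg--Witten invariant is that a small perturbation on the summand removes all solutions. Charge conjugation changes the sign of that perturbation. So if the monodromy of a family takes a spin$^c$ structure to its conjugate, the perturbation must vanish somewhere along the base. As a result, a constant summand multiplies the class by a degree-one Stiefel--Whitney class, and need not kill it. This is made precise in Theorem~\ref{gluing}. It extends a case of the gluing formula of Baraglia and Konno~\cite{BK}, which, like its generalization by Tomlin~\cite{To}, concerns a spin$^c$ structure preserved by the monodromy.

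\section{Invariants of families}

We first recall the invariant of~\cite{KL,Ko}, in the numerical form that we need. The device of summing over spin$^c$ structures goes back to Ruberman~\cite{R2}. The data are as follows.
\begin{enumerate}
\item A closed, oriented, simply-connected smooth $4$--manifold $M$ and an integer $k\ge1$, with $2\chi(M)+3\sigma(M)=4k$ and $b^+(M)\ge k+2$.
\item A smooth bundle $E\to B$ with structure group $\Diff^+(M)$ over a closed $k$--manifold.
\item An integer $m\ge1$.
\end{enumerate}
We identify a spin$^c$ structure with its first Chern class. Let $\CC_m(M)$ be the set of characteristic classes $c\in H^2(M;\Z)$ which have $c^2=0$ and are $m$ times a primitive class. Each has a Seiberg--Witten moduli space of formal dimension $-k$. The pairs $(b,c)$ with $b\in B$ and $c\in\CC_m(E_b)$ form a covering space $\tilde B\to B$, on which $c\mapsto-c$ acts freely.

Choose a fiberwise metric, and imaginary self-dual forms $\eta_{b,c}$ on $E_b$ which depend smoothly on $(b,c)\in\tilde B$, are uniformly bounded, and satisfy
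\begin{equation}\label{odd}
\eta_{b,-c}=-\eta_{b,c}.
\end{equation}
At each $(b,c)$ consider the equations
\begin{equation}\label{sw}
D_A\phi=0,\qquad F_A^+=q(\phi)+\eta_{b,c},
\end{equation}
where $A$ is a connection on the determinant line bundle. By~\eqref{odd}, charge conjugation identifies the solutions at $(b,c)$ with those at $(b,-c)$. The gauge equivalence classes of solutions therefore form a parametrized moduli space over the $k$--manifold $\tilde B/\pm$. The standard a priori estimate bounds $\|F_A^+\|_{L^2}$, and hence $\|F_A\|_{L^2}$ because $c^2=0$. So this moduli space is compact. For generic $\eta$ it is a finite set of regular irreducible solutions.

\begin{defn}
$\SW_m(E)\in\Z/2$ is the number of points of the parametrized moduli space over $\tilde B/\pm$.
\end{defn}

\begin{lemma}[cf.~\cite{KL,Ko}]\label{hom}
The number $\SW_m(E)$ depends only on the image of $[B]$ under the classifying map of $E$, and defines a homomorphism
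$$\SW_m\colon H_k(\BDiff^+(M);\Z/2)\to\Z/2.$$
\end{lemma}

\begin{proof}
Since $b^+\ge k+2$, generic data over a compact $(k+1)$--manifold admit no reducible solutions, and the moduli space is a compact $1$--manifold. Thus $\SW_m$ is independent of the choices, and is a homomorphism on the unoriented bordism group $\mathfrak N_k(\BDiff^+(M))$. This group surjects onto $H_k(\BDiff^+(M);\Z/2)$. The kernel is generated by families over products $B_1\times B_2$ which are pulled back from $B_1$, where $\dim B_1<k$~\cite[Section 17]{CF}. Generic data over $B_1$ admit no solutions, and neither do their pull-backs. So $\SW_m$ vanishes on the kernel.
\end{proof}

\subsection{Stabilized families}\label{stab}
Our families are obtained by replacing moving discs in a $4$--manifold by punctured copies of $S$. Let $R_\theta\in\SO(4)$ be rotation through $\theta$ in the first coordinate plane, and put $R=R_\pi$.

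\begin{defn}
A \emph{$k$--marked family} is a smooth oriented bundle $E\to B$ with fiber a closed $4$--manifold $Y$, together with an unordered collection of $k$ disjoint orientation-preserving embeddings $D^4\to E_b$ in each fiber. Each embedding is given only up to precomposition with $R$, and the collection varies smoothly with $b$.
\end{defn}

Let $\rho$ be the involution of $S$ which reflects both factors in their equators. It preserves orientation and acts by $-1$ on $H^2(S)$. At a fixed point $o$ its derivative is $R$ in suitable coordinates. The Gromov--Lawson construction~\cite{GL}, applied to the product metric, gives a metric of uniformly positive scalar curvature on
$$\hat S=S-\{o\}=P\cup\big([0,\infty)\times S^3\big),$$
with $P$ compact and the end a round cylinder. The construction is equivariant, so $\rho$ is an isometry, acting on the end by $R$. We identify $\partial P$ with $\partial D^4$ compatibly with $R$ and with the boundary orientations.

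Given a marked family and $T\ge1$, replace each marked disc by $P\cup([0,T]\times S^3)$. The two parametrizations of the disc give manifolds which are identified by $\rho$. We obtain a smooth bundle $E^\#\to B$ with fiber $Y\#kS$, independent of $T$ up to isomorphism. Choose a fiberwise metric $g$ on the complement of the marked discs which is the same round cylinder near each boundary sphere. It extends to a fiberwise metric $g_T$ on $E^\#$. We write a cohomology class of the fiber as $c=(c_Y,c_1,\dots,c_k)$.

The $L^2$ harmonic $2$--forms on $\hat S$ decay exponentially and represent $H^2(S;\R)$~\cite{APS}. Let $h$ span the self-dual ones, so that $\rho^*h=-h$. Put $\omega=i\beta h$, where $\beta\ge0$ is a $\rho$--invariant function supported in the interior of $P$ with
$$a=\int\beta|h|^2>0.$$
We fix $\beta$ small enough for inequality~\eqref{small} below.

Finally, let $V\to B$ be the rank $k$ vector bundle whose elements are tuples $t=(t_i)$ of real numbers indexed by the marked discs, where $t_i$ changes sign when its disc is reparametrized by $R$. Write $\omega_i$ for the copy of $\omega$ on the $i^{th}$ summand. Because $\rho^*\omega=-\omega$, each $t\in V_b$ defines a perturbation
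$$\eta(t)=\sum_i t_i\omega_i$$
on $E^\#_b$.

\section{A gluing theorem with charge conjugation}

Throughout this section $Y$ is closed, oriented and simply connected, with $b^+(Y)\ge3$ and $2\chi(Y)+3\sigma(Y)=0$. Then $M=Y\#kS$ satisfies condition (1) of the previous section. Each $c\in\CC_m(Y)$ has a zero-dimensional moduli space, and we write $\SW(Y,c)\in\Z/2$ for its ordinary Seiberg--Witten invariant.

For a bundle $E\to B$ with fiber $Y$, let $B_m\to B$ be the finite, possibly empty, covering whose fiber consists of the pairs $\{c,-c\}\subset\CC_m(E_b)$ with $\SW(E_b,c)=1$. The choice of one member of a pair defines a double cover of $B_m$. Let $\lambda$ be the associated real line bundle.

\begin{theorem}\label{gluing}
Let $E\to B$ be a $k$--marked family with fiber $Y$ over a closed manifold of dimension $k\ge2$. Then
$$
\SW_m(E^\#)=\big\langle w_k(V\otimes\lambda),[B_m]\big\rangle .
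$$
\end{theorem}

We will localize the moduli space near the zeros of a section of $V\otimes\lambda$, and identify the contribution of each zero by comparison with an untwisted family. To describe that family, fix a ball $D\subset Y$, identified with the unit ball in $\R^4$. For $u$ in its interior, $\theta\in\R/\Z$, and $\epsilon$ small, the embedding
\begin{equation}\label{disc}
e_{u,\theta}(w)=u+\epsilon R_{\pi\theta}w
\end{equation}
is well defined up to precomposition with $R$. Let $E_0$ be the product family $Y\times T^k$, marked over $(\theta_1,\dots,\theta_k)$ by the discs $e_{u_i,\theta_i}$, with fixed distinct centers $u_i$. Its bundle $V$ is $L_1\oplus\dots\oplus L_k$, where $L_i$ is pulled back from the M\"obius bundle on the $i^{th}$ circle. We use the following case of the Baraglia--Konno formula.

\begin{theorem}[\cite{BK}]\label{BKthm}
For $c\in\CC_m(Y)$, the mod $2$ count of the parametrized moduli space of $E_0^\#\to T^k$, for the single monodromy-invariant spin$^c$ structure $(c,0,\dots,0)$, equals $\SW(Y,c)$.
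\end{theorem}

The localization comes from stretching the necks. Consider a marked family with a metric $g$ as above, over any compact manifold, possibly with boundary. Call $(b,c,t,T)$ \emph{solvable} if $c$ is a characteristic class of $E^\#_b$ with $c^2=0$, the tuple $t\in V_b$ has all $|t_i|\le1$, and the equations~\eqref{sw} for $c$, $g_T$ and $\eta(t)$ have a solution, reducible or not.

\begin{lemma}\label{neck}
\mbox{}
\begin{enumerate}
\item The pairs $(b,c)$ which occur in solvable quadruples lie in a compact subset of the total space of the local system $H^2(E^\#_b;\Z)$.
\item If $(b_\nu,c_\nu,t_\nu,T_\nu)$ are solvable, with $T_\nu\to\infty$ and $(b_\nu,c_\nu,t_\nu)\to(b,c,t)$, then
\begin{equation}\label{wall}
2\pi\,c_i\cdot[h]+a\,t_i=0\qquad(i=1,\dots,k).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula there are universal constants $C,C'>0$ such that every solution satisfies
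\begin{equation}\label{weitz}
\Delta|\phi|^2+\big(\tfrac12\mathrm{scal}-C|\eta|\big)|\phi|^2+C'|\phi|^4\le0 .
\end{equation}
Our requirement on $\beta$ is that, for some $\kappa>0$,
\begin{equation}\label{small}
\tfrac12\mathrm{scal}-C|\omega|\ge\kappa\quad\text{on }\hat S.
\end{equation}
The coefficient of $|\phi|^2$ in~\eqref{weitz} can then be negative only on the $Y$ part of the fiber, whose metric does not depend on $T$. The maximum principle bounds $\sup|\phi|$, and integrating~\eqref{weitz} bounds $\int|\phi|^4$, both independently of $(b,c,t,T)$. Hence $\|F_A^+\|_{L^2}$ is uniformly bounded. Since $c^2=0$, so is $\|F_A\|_{L^2}^2=2\|F_A^+\|_{L^2}^2$. The real second cohomology of the fiber has a basis of closed forms supported away from the necks. Pairing $F_A$ with these bounds $c$, locally uniformly in $b$, and proves (1).

For (2), trivialize the marked family near $b$, so that $c_\nu=c$ for large $\nu$. By the bounds just obtained and the local compactness theorem~\cite[Section 5]{KM}, a subsequence of the solutions converges, after gauge transformations, on compact subsets of the $i^{th}$ copy of $\hat S$. The limit $(A,\phi)$ solves the equations with perturbation $t_i\omega$, and both $F_A$ and $v=|\phi|^2$ lie in $L^2$. By~\eqref{weitz} and~\eqref{small} we have $\Delta v+\kappa v\le0$. Multiplying by $\psi^2v$, with $\psi$ compactly supported, and integrating by parts gives
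$$\kappa\int\psi^2v^2\le\int|d\psi|^2v^2.$$
Letting the cut-off $\psi$ exhaust $\hat S$ shows that $v=0$. Thus $F_A^+=t_i\omega$, and $\int F_A\wedge h=i\,a\,t_i$.

On the other hand, $h=h_0+d\xi$, where $h_0$ is closed and compactly supported and $\xi$ decays exponentially. Since $F_A$ is closed and in $L^2$,
$$\int F_A\wedge h=\int F_A\wedge h_0=-2\pi i\,c_i\cdot[h].$$
Comparing the two values gives~\eqref{wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
\emph{The perturbation.} Split the cover $\tilde B$ associated to $E^\#$ as $\tilde B'\sqcup\tilde B''$, where $\tilde B'$ is defined by $c_1=\dots=c_k=0$. Both pieces are unions of components.

Choose an odd function $\varepsilon\colon H^2(S;\Z)\to\{-1,0,1\}$ which vanishes only at $0$, and which equals the sign of $y\cdot[h]$ at every class $y$ with $y\cdot[h]\ne0$. On $\tilde B''$ put $t_i=\varepsilon(c_i)$. Reparametrizing the $i^{th}$ disc changes the sign of $c_i$, so this defines an element of $V_b$, and it is odd in $c$. At each point of $\tilde B''$ some $c_i$ is non-zero, and~\eqref{wall} fails for that $i$.

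The quotient $Z=\tilde B'/\pm$ is a covering of $B$ with fiber $\CC_m(Y)/\pm$. It contains $B_m$ as a union of components, and the double cover $\tilde B'\to Z$ extends $\lambda$ over $Z$. A section of $V$ over $\tilde B'$ which is odd in $c$ is the same thing as a section of $V\otimes\lambda$ over $Z$. Choose such a section $t$, transverse to zero and with all $|t_i|\le1$. On $\tilde B'$, the equations~\eqref{wall} hold exactly at the zeros of $t$. We now have a bounded perturbation $\eta(t)$ on all of $\tilde B$ satisfying~\eqref{odd}.

\smallskip
\emph{Localization.} By Lemma~\ref{neck}(1) there is a compact set $K\subset\tilde B/\pm$, independent of $T$, outside of which there are no solutions. Enlarge it to contain $B_m$. Let $z_1,\dots,z_r$ be the zeros of $t$ in $K\cap Z$. Choose disjoint closed $k$--discs $U_j\subset Z$ centered at the $z_j$ and containing no other zeros.

For large $T$, all solutions lie over the interiors of the $U_j$. Otherwise Lemma~\ref{neck}(2) would produce a point of $K$ outside these interiors at which~\eqref{wall} holds, and there is no such point. We may therefore achieve transversality by a further perturbation supported over the interiors of the $U_j$. Then $\SW_m(E^\#)$ is the sum of the counts over these discs.

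\smallskip
\emph{The local count.} Lift $U_j$ to $\tilde B'$ and trivialize the marked family over it. By the disc theorem we may identify the fiber, with its marked discs, with the fiber of $E_0$ over $0\in T^k$. The spin$^c$ structure over $U_j$ becomes $(c^{(j)},0,\dots,0)$ for some $c^{(j)}\in\CC_m(Y)$. Identify $U_j$ with the unit disc $D^k$ in such a way that $t\colon\partial D^k\to\R^k-\{0\}$ has degree $+1$.

Fix a metric $g_0$ on the complement of the marked discs, cylindrical near the boundary as before. For $c\in\CC_m(Y)$, let $N_T(c)\in\Z/2$ be the count over $D^k$ for the class $(c,0,\dots,0)$, the constant metric $(g_0)_T$, and the perturbation $\eta(u)$ at $u\in D^k$, made generic in the interior. This is defined for large $T$ by Lemma~\ref{neck}(2).

The data $(g,t)$ over $U_j$ are homotopic to these standard data through data with $|t_i|\le1$, and with $t\ne0$ over $\partial D^k$. Apply Lemma~\ref{neck}(2) with base $\partial D^k\times[0,1]$. It shows that for large $T$ no solutions appear over the boundary during the homotopy. Since $b^+(M)\ge k+2$, the usual cobordism argument shows that the count over $U_j$ is $N_T(c^{(j)})$.

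Now apply the same localization and homotopy to the family $E_0^\#$ and the single spin$^c$ structure $(c,0,\dots,0)$, using the section $t_i=\sin\pi\theta_i$ of $L_1\oplus\dots\oplus L_k$. This section has exactly one zero, which is transverse. Hence the count in Theorem~\ref{BKthm} is $N_T(c)$, and so $N_T(c)=\SW(Y,c)$ for all large $T$. Taking $T$ large enough for the finitely many $c^{(j)}$, we find
$$
\SW_m(E^\#)=\sum_{j=1}^r\SW(Y,c^{(j)})=\#\{j\mid z_j\in B_m\}\pmod 2 .
$$
The right side counts the zeros of a transverse section of $V\otimes\lambda$ over the closed manifold $B_m$, so it equals $\langle w_k(V\otimes\lambda),[B_m]\rangle$.
\end{proof}

\begin{remark}
A marked disc with a global parametrization splits off a trivial summand of $V$, and so contributes a factor $w_1(\lambda)$ to $w_k(V\otimes\lambda)$. If the monodromy never takes a basic class to its negative, this factor is zero, and one recovers the familiar vanishing after one stabilization.
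\end{remark}

\section{Applications to the stabilization map}

Fix $n\ge2$. For odd $p\ge3$, let $Y_p$ be the result of a logarithmic transform of multiplicity $p$ on a regular fiber of $E(n)$, and put $m_p=(n-1)p-1$. We need the following properties of $Y_p$.
\begin{enumerate}
\item When the fibration has a cusp fiber, the diffeomorphism type of $Y_p$ depends only on $n$ and $p$. Since $p$ is odd, $Y_p$ is homeomorphic to $E(n)$. In particular it is simply connected, with $2\chi+3\sigma=0$ and $b^+=2n-1$, and it is not spin when $n$ is odd~\cite[Sections 3.3 and 8.3]{GS}.
\item $Y_p\#S$ is diffeomorphic to $E(n)\#S$~\cite{Go}.
\item The Poincar\'e dual of a regular fiber is $pf$, with $f$ primitive and $f^2=0$. Up to sign, the Seiberg--Witten series of $Y_p$ is
$$(e^{pf}-e^{-pf})^{n-1}/(e^f-e^{-f})$$
by~\cite{FS}. So $\pm m_pf$ are the only basic classes in $\CC_{m_p}(Y_p)$, their invariants are odd, and there are no basic classes in $\CC_m(Y_p)$ for $m>m_p$.
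\end{enumerate}

To make $\lambda$ non-trivial we need a symmetry which reverses $f$.

\begin{lemma}\label{inv}
$Y_p$ has an orientation-preserving smooth involution $\gamma$ with $\gamma^*f=-f$.
\end{lemma}

\begin{proof}
Present $E(n)$ in Weierstrass form $y^2=x^3+g_2(u)x+g_3(u)$, where $g_2$ and $g_3$ are real polynomials of degrees $4n$ and $6n$. Take them generic subject to
$$g_2(1)=g_3(1)=0,\qquad 4g_2(0)^3+27g_3(0)^2<0.$$
The surface is smooth, has a cusp fiber over $u=1$, and has a regular fiber with two real components over $u=0$. Complex conjugation preserves the orientation of the surface and reverses that of the fibers. By the equivariant Ehresmann theorem, the fiber over $0$ has an invariant neighborhood $S^1\times S^1\times D^2$ on which conjugation is
$$(z_1,z_2,w)\mapsto(z_1,\bar z_2,\bar w).$$

Perform the logarithmic transform in this neighborhood. Use a gluing map which fixes $z_1$, and acts on the $(z_2,w)$ torus by an element of $\mathrm{SL}_2(\Z)$ taking the $w$--circle to a curve of degree $p$ in $w$. This map commutes with the involution of the boundary $3$--torus. So the involution extends over the reglued piece by the same formula. It reverses the class of a regular fiber, and hence reverses $f$.
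\end{proof}

For $j=1,2$, let $Q_j\to\rp^j$ be the bundle $(S^j\times Y_p)/(-1,\gamma)$. To stabilize it, we need a disc in the fiber which is fixed by the structure group.

\begin{lemma}\label{framed}
Suppose that $j=1$, or that $j=2$ and $n$ is odd. Then $Q_j$ contains a trivialized sub-bundle $\rp^j\times D$, where $D$ is an oriented $4$--ball.
\end{lemma}

\begin{proof}
It suffices to find a section along which the vertical tangent bundle is trivial. Sections exist because $Y_p$ is simply connected. An oriented rank $4$ bundle over a circle is trivial, which settles $j=1$. Over $\rp^2$ such a bundle is trivial exactly when $w_2$ vanishes.

If $n$ is odd, there is a class $y\in H_2(Y_p)=\pi_2(Y_p)$ on which $w_2(Y_p)$ is non-zero. Alter a section over a small disc in $\rp^2$ by adding a sphere representing $y$. This changes the value of $w_2$ of the vertical tangent bundle by $1$. Either the old section or the new one is as required.
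\end{proof}

Identify $D$ with the unit ball in $\R^3\times\R$. Let $D_0$ be the concentric ball of radius $1/8$, and choose $j$ disjoint parametrized discs in its interior; call these \emph{stationary}. Choose distinct points $u_1,\dots,u_{k-j}$ on the last coordinate axis, with $1/4<|u_i|<1$.

We define a $k$--marked family $E_p\to B$ in each of three cases. In each case $B$ fibers over $\rp^j$ with fiber $T^{k-j}$, and $E_p$ is the pull-back of $Q_j$. The marked discs are the $j$ stationary ones, together with $k-j$ discs of the form~\eqref{disc} in $D-D_0$.
\begin{itemize}
\item[(a)] $j=1$ and $k\ge2$. Take $B=\rp^1\times T^{k-1}$, with discs $e_{u_i,\theta_i}$.
\item[(b)] $j=2$, $n$ is odd and $k\ge3$. Take $B=\rp^2\times T^{k-2}$, with discs $e_{u_i,\theta_i}$.
\item[(c)] $j=2$, $n$ is odd and $k\ge4$. Take $B$ to be the quotient of $S^2\times T^{k-2}$ by the free involution
$$(v,\theta_1,\theta_2,\theta_3,\dots,\theta_{k-2})\mapsto(-v,\theta_2,\theta_1,\theta_3,\dots,\theta_{k-2}).$$
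Regarding $S^2$ as the unit sphere in $\R^3\times0$, take the discs $e_{v/2,\theta_1}$ and $e_{-v/2,\theta_2}$, and $e_{u_i,\theta_i}$ for $i\ge3$. The involution exchanges the first two, so the unordered collection descends to $B$.
\end{itemize}
The base is orientable in case (a). It is also orientable in case (c), where the involution reverses the orientations of both $S^2$ and $T^{k-2}$.

\begin{lemma}\label{value}
In each case, $\SW_{m_p}(E_p^\#)=1$, and $\SW_m(E_p^\#)=0$ for $m>m_p$.
\end{lemma}

\begin{proof}
By property (3), $B_m$ is empty for $m>m_p$, and $B_{m_p}=B$. By Lemma~\ref{inv}, the class $x=w_1(\lambda)$ is the pull-back of the generator of $H^1(\rp^j;\Z/2)$. The stationary discs give a splitting $V=V'\oplus\R^j$, so
$$w_k(V\otimes\lambda)=w_{k-j}(V'\otimes\lambda)\,x^j.$$
Now $x^j$ is Poincar\'e dual to a fiber $T^{k-j}$ of $B\to\rp^j$. On that fiber $\lambda$ is trivial and $V'=L_1\oplus\dots\oplus L_{k-j}$, whose top Stiefel--Whitney class is non-zero. The lemma now follows from Theorem~\ref{gluing}.
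\end{proof}

It remains to regard the $E_p^\#$ as stabilizations of families with one and the same fiber. Put $X=E(n)\#(k-j)S$. In $E_p$, replace only the non-stationary discs by copies of $P$, and delete the interior of $D_0$. The result is a bundle $W_p\to B$ with trivialized boundary and fiber $(Y_p\#(k-j)S)^\circ$. Since $k-j\ge1$, property (2) and the disc theorem identify this fiber with $X^\circ$, by a diffeomorphism which is standard near the boundary. So $W_p$ defines a class
$$\alpha_p\in H_k(\BDiff_\partial(X^\circ)),$$
with integer coefficients in cases (a) and (c), and $\Z/2$ coefficients in case (b). Stabilizing $W_p$ a total of $j$ times and capping the boundary with $B\times D^4$ gives precisely $E_p^\#$.

Capping the boundary, reducing mod $2$, and applying Lemma~\ref{hom} for all $m$ defines a homomorphism
$$\Phi\colon H_k(\BDiff_\partial(X^\circ\#jS))\to\prod_{m\ge1}\Z/2 .$$
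By Lemma~\ref{value}, the last non-zero entry of $\Phi(s_*^j\alpha_p)$ is in position $m_p$. The $m_p$ are distinct, and therefore
\begin{equation}\label{indep}
\text{the vectors $\Phi(s^j_*\alpha_p)$, for $p=3,5,7,\dots$, are linearly independent.}
\end{equation}
This way of deducing independence from the growing basic classes of logarithmic transforms is due to Ruberman~\cite{R1}, and was adapted to $\BDiff$ by Konno~\cite{Ko}.

\begin{proof}[Proof of Theorem~\ref{two}]
Use case (c) for integer coefficients and case (b) for $\Z/2$ coefficients. By~\eqref{indep}, the image of $s_*^2$ surjects onto an infinite-dimensional vector space over $\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Use case (a). The bundle $W_p$ is the multiple mapping torus of $k$ diffeomorphisms $\tau_p,\rho_1,\dots,\rho_{k-1}$ with disjoint supports. Here $\tau_p$ is the monodromy of $Q_1$; it is the identity on $D$ and acts on $H^2(Y_p)$ as $\gamma^*$. The diffeomorphism $\rho_i$ equals $\rho$ on the $i^{th}$ copy of $P$, and passes to the identity across an adjacent collar $[0,1]\times S^3$ by the rotations $R_{\pi\theta}$.

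We first show that $2\alpha_p=0$. The square $\rho_1^2$ is the twist of that collar by the non-trivial loop in $\SO(4)$. Rotation of the first factor of $S$ is a circle action fixing $o$, whose derivative at $o$ is also the non-trivial loop. Hence $\rho_1^2$ is isotopic to the identity, by an isotopy supported in the first copy of $P$ and its collar. This isotopy commutes with the other diffeomorphisms. So the pull-back of $W_p$ to the double cover of $T^k$ in the $\theta_1$ direction is induced from a bundle over $T^{k-1}$. That pull-back represents $2\alpha_p$, which is therefore zero.

The $\alpha_p$ thus generate a vector space over $\Z/2$, and by~\eqref{indep} the map $\Phi\circ s_*$ is injective on it. Let $G$ be any subspace. The injective linear map $\Phi\circ s_*|_G$ has a left inverse $\ell$, and then $\ell\circ\Phi$ is a left inverse for $s_*|_G$. So $s_*$ carries $G$ isomorphically onto a direct summand.

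It remains to find an infinite-dimensional $G$ which dies topologically. The $Y_p$ have isomorphic intersection forms, and the automorphism group of this form has only finitely many conjugacy classes of involutions~\cite{Bo}. So there is an infinite set $I$ of odd integers $p\ge 3$ for which the lattices with involution $(H^2(Y_p),\gamma^*)$ are all isomorphic. Fix $q\in I$. For $p\in I$, such an isomorphism is realized by a homeomorphism $\varphi\colon Y_p\to Y_q$, which we may take to match the parametrized balls $D$~\cite{FQ}.

The homeomorphisms $\varphi\tau_p\varphi^{-1}$ and $\tau_q$ of $Y_q-\operatorname{int}D$ fix the boundary and agree on homology. For a simply-connected $4$--manifold with boundary $S^3$, this implies that they are topologically isotopic relative to the boundary~\cite{OP}. Everything else in the construction of $W_p$ and $W_q$ takes place in $D$, and is the same for both. Hence $W_p$ and $W_q$ are isomorphic as topological bundles with trivialized boundary, and $\alpha_p-\alpha_q$ maps to zero in $H_k(\BHomeo_\partial(X^\circ);\Z)$. Take $G$ to be the span of these differences, for $p\in I-\{q\}$.
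\end{proof}

\begin{remark}
The construction uses one degree for each stationary summand, and at least one more for a summand which dissolves the $Y_p$. It therefore gives no information for $k=1$. We also leave open whether the image can be infinitely generated after three or more stabilizations.
\end{remark}

\begin{thebibliography}{GRW}

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem[BK]{BK} D. Baraglia, H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. 24 (2020); arXiv:1812.11691.

\bibitem[K3]{K3} R.~\.{I}. Baykur, R. Kirby, D. Ruberman (editors), \emph{K3: A new problem list in low-dimensional topology}, Amer. Math. Soc. (2026).

\bibitem[Bo]{Bo} A. Borel, \emph{Arithmetic properties of linear algebraic groups}, Proc. Internat. Congress of Mathematicians (Stockholm, 1962).

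\bibitem[BKK]{BKK} M. Bustamante, M. Krannich, A. Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, Math. Ann. 388 (2024).

\bibitem[CF]{CF} P.~E. Conner, E.~E. Floyd, \emph{Differentiable periodic maps}, Springer (1964).

\bibitem[FS]{FS} R. Fintushel, R. Stern, \emph{Rational blowdowns of smooth 4--manifolds}, J. Differential Geom. 46 (1997).

\bibitem[FQ]{FQ} M. Freedman, F. Quinn, \emph{Topology of 4--manifolds}, Princeton Univ. Press (1990).

\bibitem[GRW]{GRW} S. Galatius, O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds II}, Ann. of Math. 186 (2017).

\bibitem[Go]{Go} R. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. 34 (1991).

\bibitem[GS]{GS} R. Gompf, A. Stipsicz, \emph{4--manifolds and Kirby calculus}, Amer. Math. Soc. (1999).

\bibitem[GL]{GL} M. Gromov, H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

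\bibitem[Ko]{Ko} H. Konno, \emph{The homology of moduli spaces of 4--manifolds may be infinitely generated}, Forum Math. Pi 12 (2024).

\bibitem[KL]{KL} H. Konno, J. Lin, \emph{Homological instability for moduli spaces of smooth 4--manifolds}, arXiv:2211.03043.

\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press (2007).

\bibitem[Li]{Li} J. Lin, \emph{Isotopy of the Dehn twist on $K3\#K3$ after a single stabilization}, Geom. Topol. 27 (2023).

\bibitem[OP]{OP} P. Orson, M. Powell, \emph{Mapping class groups of simply connected 4--manifolds with boundary}, arXiv:2207.05986.

\bibitem[R1]{R1} D. Ruberman, \emph{A polynomial invariant of diffeomorphisms of 4--manifolds}, Geom. Topol. Monogr. 2 (1999), 473--488.

\bibitem[R2]{R2} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. 5 (2001).

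\bibitem[To]{To} J. Tomlin, \emph{A general connected sum formula for the families Seiberg--Witten invariant}, arXiv:2510.17141.

\end{thebibliography}

\end{document}
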